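\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}
\begin{document}

\noindent{\large\bf THE INVERSE TRANSMISSION EIGENVALUE PROBLEM\\ WITHOUT REGULARIZATION}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.} We study the recovery of a complex-valued potential from the spectrum of the problem $-y''+q(x)y=\rho^2y,$ $y(0)=y(1)\cos\rho-y'(1)\rho^{-1}\sin\rho=0,$ and one normalizing constant. Buterin, Choque-Rivero and Kuznetsova proved local solvability and stability for potentials in $W_2^1[0,1]$ with zero mean value and $q(1)\ne0.$ We remove these restrictions and treat every nonzero potential in $W_2^m[0,1],$ $m\ge0.$ The radius of solvability and the Lipschitz constant depend only on $m$ and a bound for the norm of the potential, and the weights in the distance between spectra are sharp. Solvability is also global: for every sequence at a finite distance from the spectrum, a solution exists unless the normalizing constant lies in a closed set covered by countably many rectifiable arcs. The main tool is a Bessel inequality for the zeros of an arbitrary entire function of exponential type that is bounded on the real line.

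\head{1. Introduction}

Let $R(a,q)$ denote the eigenvalue problem
\begin{equation}\label{eq}
-y''+q(x)y=\lambda y,\quad 0<x<1,\qquad y(0)=0,\quad y(1)\cos\rho a-y'(1)\frac{\sin\rho a}\rho=0,
\end{equation}
where $\lambda=\rho^2,$ $a\in\R,$ and $q\in L_2(0,1)$ is complex-valued. Its spectrum $\{\lambda_k\}$ is the sequence of zeros, counted with multiplicity, of the characteristic function
$$
\Delta(\lambda)=S(1,\lambda)\cos\rho a-S'(1,\lambda)\frac{\sin\rho a}\rho.
$$
Here $S$ solves the equation in (\ref{eq}) with $S(0,\lambda)=0,$ $S'(0,\lambda)=1.$ For $a>0,$ the numbers $\lambda_k$ are the transmission eigenvalues of scattering theory. We put $\omega=\int_0^1q(x)\,dx$ and write $\|\cdot\|_m$ for the norm in $W_2^m$ on the relevant interval, so that $\|\cdot\|_0$ is the $L_2$-norm.

For $a\ne1,$ McLaughlin and Polyakov \cite{MP} recovered a part of the potential from a subspectrum. Local solvability and stability of their problem were obtained in \cite{BB}; see also \cite{XMY}. We are mainly concerned with $a=1,$ when the leading term of $\Delta$ cancels. In this case Aktosun, Gintides and Papanicolaou \cite{AGP} proved that $q$ is determined by the spectrum together with the constant factor in the Hadamard product for $\Delta.$ This constant cannot be omitted \cite{BYY}, but it can be replaced by a nonzero mean value or endpoint value of $q$ (cf.\ \cite{Xu}). Stability with respect to finitely many eigenvalues was studied in \cite{XY}.

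The closest earlier result is due to Buterin, Choque-Rivero and Kuznetsova \cite[Theorems~3 and~4]{BCK}. They regularize the problem by passing to the class ${\mathfrak R}$ of problems $R(1,q)$ with $q\in W_2^1[0,1],$ $\omega=0$ and $\eta:=q(1)/4\ne0.$

\medskip
{\bf Theorem 1 (\cite{BCK}). }{\it The spectrum of a problem $R(1,q)\in{\mathfrak R}$ has the form
\begin{equation}\label{as}
\lambda_k=\frac{\pi^2k^2}4+k\varkappa_k,\quad k\ge2,\quad\{\varkappa_k\}\in l_2.
\end{equation}
There are $\delta,C>0,$ depending on $q,$ such that if
$$
\Xi:=|\eta-\tilde\eta|+\Big(\sum_{k\ge2}k^{-2}|\lambda_k-\tilde\lambda_k|^2\Big)^{1/2}\le\delta,
$$
then exactly one problem $R(1,\tilde q)\in{\mathfrak R}$ has the spectrum $\{\tilde\lambda_k\}$ and satisfies $\tilde q(1)=4\tilde\eta.$ Moreover, $\|q-\tilde q\|_1\le C\Xi.$}

\medskip
The class ${\mathfrak R}$ excludes, for instance, all positive potentials and all potentials vanishing at $x=1.$ Its purpose is to ensure (\ref{as}), which gives access to the perturbation theory for zeros of sine-type functions (see \cite{LO,But}). Outside ${\mathfrak R},$ the numbers $\sqrt{\lambda_k}$ need not even lie in a horizontal strip. The same difficulty arises for resonances. There Korotyaev \cite{Kor} allowed displacements $\eps_k$ of the zeros with $\sum k^{2\theta}|\eps_k|^2<\infty,$ $\theta>1,$ and Mokeev \cite{Mok} allowed $l_1$-displacements for Dirac operators. To extend Theorem~1 without loss, one has to allow all $l_2$-displacements of $\sqrt{\lambda_k}.$ We show that this can be done with no information on the location of the zeros.

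Let $a=1$ until the Appendix. For integers $0\le d\le m,$ put
$$
Q_{m,d}=\{q\in W_2^m[0,1]:\ \Delta(\rho^2)=O(\rho^{-d-2}),\ \rho\to+\infty\}.
$$
We shall see that $Q_{m,0}$ is the whole space $W_2^m[0,1].$ The class $Q_{m,1}$ is defined by $\omega=0,$ and $Q_{m,2}$ by $\omega=q(1)=0.$ We shall also see that $\Delta\not\equiv0$ if $q\ne0.$ Since $\Delta$ has order at most $1/2$ and tends to zero on the positive half-line, the spectrum is then infinite, and $\sum(1+|\lambda_k|)^{-1}<\infty.$ Enumerate it in any way, and for a complex sequence $\{\tilde\lambda_k\}$ put
\begin{equation}\label{Th}
\Lambda_p=\Big(\sum_k(1+|\lambda_k|)^p|\lambda_k-\tilde\lambda_k|^2\Big)^{1/2},\qquad
\tilde\Theta(\lambda)=\Delta(\lambda)\prod_k\frac{\tilde\lambda_k-\lambda}{\lambda_k-\lambda}.
\end{equation}
If $\Lambda_{-1}<\infty,$ the product converges absolutely by the Cauchy--Schwarz inequality, and $\tilde\Theta$ is an entire function with the zeros $\tilde\lambda_k.$ By Hadamard's theorem, a characteristic function with these zeros must be a constant multiple of $\tilde\Theta.$ The inverse problem therefore takes the following form.

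\medskip
{\bf Inverse Problem 1.} Given $\{\tilde\lambda_k\}$ and a number $c\ne0,$ find $\tilde q\in L_2(0,1)$ such that the characteristic function of $R(1,\tilde q)$ equals $c\tilde\Theta(\lambda).$

\medskip
The data $\{\lambda_k\}$ and $c=1$ correspond to $q$ itself. We can now state the main result.

\medskip
{\bf Theorem 2. }{\it Let $0\le d\le m,$ let $q\in Q_{m,d}$ be nonzero, and let $\{\tilde\lambda_k\}$ be any complex sequence with $\Lambda:=\Lambda_{m-d-1}<\infty.$

(i) There is a closed set $E\subset{\mathbb C},$ which does not contain $0$ and is covered by countably many rectifiable arcs, such that Inverse Problem~1 is solvable if and only if $c\notin E.$ The solution $\tilde q$ is unique and belongs to $Q_{m,d}.$ Its mean value is $c\omega,$ and $\tilde q(1)=cq(1)$ if $m\ge1.$

(ii) For each $r>0$ there are $\delta,C>0,$ depending only on $m$ and $r,$ such that the conditions $\|q\|_m\le r$ and $|c-1|+\Lambda\le\delta$ imply $c\notin E$ and
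\begin{equation}\label{main}
\|q-\tilde q\|_m\le C\|q\|_m\big(|c-1|+\Lambda\big).
\end{equation}

(iii) If $c\notin E$ and $\|q\|_m,\|\tilde q\|_m\le r,$ then $\|q-\tilde q\|_m\le C(|c-1|+\Lambda)$ with $C=C(m,r),$ without any smallness assumption.}

\medskip
Theorem~1 corresponds to part (ii) with $m=d=1$ and $q(1)\ne0,$ where $c=\tilde\eta/\eta$ and $1+|\lambda_k|\asymp k^2.$ Thus the condition $q(1)\ne0$ can be dropped and the constants made uniform, with the same distance $\Lambda_{-1}$ and the same norm. For $m=d=0,$ this distance gives local solvability and Lipschitz stability in $L_2$ at {\it every} nonzero potential. Part (i) goes beyond Theorem~1 even within the class~${\mathfrak R}.$

\medskip
{\bf Corollary 1. }{\it Fix any complex sequence of the form (\ref{as}). For all $\tilde\eta\ne0$ outside a closed set of Hausdorff dimension at most one, and in particular for almost all $\tilde\eta\in{\mathbb C},$ it is the spectrum of a unique problem $R(1,\tilde q)\in{\mathfrak R}$ with $\tilde q(1)=4\tilde\eta.$}

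\medskip
The exceptional set may contain a ray (Example~1), so the bound on its dimension is exact. The weights in $\Lambda$ are exact as well.

\medskip
{\bf Theorem 3. }{\it Let $q\in Q_{m,d},$ and suppose that $\rho^{d+2}\Delta(\rho^2)$ does not tend to zero as $\rho\to+\infty.$ Then there are $\kappa>0$ and potentials $q_n\ne q,$ converging to $q$ in $W_2^m[0,1],$ with the following property. Each $q_n$ solves Inverse Problem~1 with $c=1$ for a sequence that differs from $\{\lambda_k\}$ in finitely many terms, all with $k\ge n,$ and
$$
\|q-q_n\|_m\ge\kappa\Lambda_{m-d-1}.
$$}

Hence (\ref{main}) fails at this $q,$ whatever $C$ is, if the weights are multiplied by any positive sequence tending to zero. This applies with $d=0$ whenever $\omega\ne0,$ and with $d=1$ throughout ${\mathfrak R}.$ In particular, for $\omega\ne0$ the $W_2^1$-estimate of Theorem~1 is false with $\Lambda_{-1},$ and the correct distance is $\Lambda_0.$ We do not claim that all potentials near $q$ have spectra at a finite distance from $\{\lambda_k\}$; by Theorem~2(i), this is not so in general.

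Section~2 treats perturbations of zeros. In Section~3 we reduce Inverse Problem~1 to a linear integral equation and give an algorithm. Theorems~2 and~3 are proved in Sections~4 and~5, and the Appendix covers $a\ne1.$ Unless stated otherwise, $C$ denotes various constants that depend only on $m$ and on the bound $r,$ when one is present.

\head{2. Perturbation of zeros}

In any list of zeros below, a point may be repeated up to its multiplicity. The first lemma replaces eigenvalue asymptotics. In its first step we divide by a function with positive real part, a device known from weighted estimates for the Hilbert transform (cf.\ \cite{Koo}).

\medskip
{\bf Lemma 1. }{\it Let $\Phi\not\equiv0$ be an entire function of exponential type at most $\sigma>0$ with $|\Phi|\le M$ on $\R,$ and let $z_1,\dots,z_n$ be zeros of $\Phi.$ Then for all complex $b_k,$
\begin{equation}\label{Bes}
\int_\R\Big|\sum_{k=1}^nb_k\frac{\Phi(x)}{x-z_k}\Big|^2dx\le8\pi\sigma M^2\sum_{k=1}^n|b_k|^2.
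\end{equation}}

{\it Proof.} Step 1. Let $P(z)=\sum b_k/(z-w_k)$ be a finite sum with $\im w_k<0.$ Let $h$ be analytic in the closed upper half-plane, with $\re h\ge\sigma$ there and
\begin{equation}\label{h}
\re h(x)\ge\sigma+\sum_k\frac{|\im w_k|}{|x-w_k|^2},\quad x\in\R.
\end{equation}
Then $g=P/h$ belongs to the Hardy space $H^2$ of the upper half-plane. The Poisson integral of $|g|^2$ majorizes $|g|^2.$ Together with Cauchy's formula, this gives
$$
\sigma\int_\R|g|^2dx+\pi\sum_k|g(\bar w_k)|^2\le\int_\R|g|^2\re h\,dx=\re\int_\R P\bar g\,dx\le2\pi\sum_k|b_k||g(\bar w_k)|.
$$
Since $2st-t^2\le s^2,$ we obtain
\begin{equation}\label{Ph}
\int_\R|P/h|^2dx\le\frac\pi\sigma\sum_k|b_k|^2.
\end{equation}

Step 2. Suppose that $\Phi$ is a trigonometric polynomial of period $L$ without real zeros. Then
$$
\Phi(z)=Ke^{i\nu z}\prod_{j=1}^N\sin\frac{\pi(z-\zeta_j)}L,\qquad\nu\in\R,\quad\frac{\pi N}L\le\sigma.
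$$
Define $\Psi$ by omitting $e^{i\nu z}$ and replacing each $\zeta_j$ with $\re\zeta_j-i|\im\zeta_j|.$ This function has type at most $\sigma,$ and $|\Psi|=|\Phi|$ on $\R.$ Put $h=\sigma+i\Psi'/\Psi.$ The partial fraction expansion of the cotangent gives
$$
\re h(z)=\sigma+\sum_{\Psi(w)=0}\frac{\im(z-w)}{|z-w|^2},\quad\im z\ge0.
$$
So Step~1 applies to any list $\{w_k\}$ of zeros of $\Psi.$ By Bernstein's inequality, $|\Phi h|=|\sigma\Psi+i\Psi'|\le2\sigma M$ on $\R.$ Hence (\ref{Ph}) yields $\int_\R|\Phi P|^2dx\le4\pi\sigma M^2\sum|b_k|^2.$ This estimates the part of the sum in (\ref{Bes}) with $\im z_k<0.$ For the remaining part, take $w_k=\bar z_k$ and conjugate the coefficients. Adding the two parts gives (\ref{Bes}).

Step 3. In general, we use the Levitan polynomials
$$
\Phi_L(z)=\sum_{j\in{\mathbb Z}}\Phi(z+jL)\Big(\frac{\sin(\pi z/L)}{\pi(z/L+j)}\Big)^2.
$$
The squared factors sum to one, and $|\Phi(z)|\le Me^{\sigma|\im z|}.$ Therefore $|\Phi_L|\le M$ on $\R,$ and $\Phi_L\to\Phi$ locally uniformly as $L\to\infty.$ Each $\Phi_L$ is $L$-periodic and has type at most $\sigma+2\pi/L,$ so it is a trigonometric polynomial. Choose real $y_L\to0$ such that $\Phi_L(z+iy_L)$ has no real zeros. By Hurwitz's theorem, this function has a list of zeros tending to $z_1,\dots,z_n.$ Its supremum on $\R$ is at most $M+o(1).$ Step~2 and Fatou's lemma finish the proof. $\hfill\Box$

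\medskip
Let $X_m=\{u\in W_2^{m+1}[0,2]:u(2)=0\}.$ We extend its elements by zero to $t>2.$ For $u\in X_m$ and $0\le d\le m,$ put
\begin{equation}\label{Du}
\Delta_u(\lambda)=-\int_0^2u(t)\frac{\sin\rho t}\rho\,dt,\qquad\Phi(\rho)=\rho^{d+2}\Delta_u(\rho^2).
\end{equation}
Integrating by parts $d+1$ times shows that $\Phi$ is bounded on $\R$ if and only if
\begin{equation}\label{bc}
u^{(j)}(2)=0\ \text{ for all }j<d,\qquad u^{(j)}(0)=0\ \text{ for even }j<d.
\end{equation}
Denote this closed subspace of $X_m$ by $X_{m,d}.$ For $u\in X_{m,d},$ the same calculation gives
\begin{equation}\label{Phi}
\sup_\R|\Phi|\le C\|u\|_{d+1},\qquad\Phi(\rho)=\Phi_0(\rho)+o(1)
\end{equation}
as $\rho\to\infty$ in any horizontal strip, where $\Phi_0$ is a linear combination of $1,$ $\cos2\rho$ and $\sin2\rho.$ We write $|\eps|_p^2=\sum(1+|\lambda_k|)^p|\eps_k|^2,$ and we shall use the standard interpolation inequality
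\begin{equation}\label{int}
\|f\|_j^{l-i}\le C\|f\|_i^{l-j}\|f\|_l^{j-i},\quad i\le j\le l.
\end{equation}

{\bf Lemma 2. }{\it Let $u\in X_{m,d}$ be nonzero, and let $\lambda_1,\dots,\lambda_n$ be zeros of $\Delta_u.$ Then $\Delta_u(\lambda)/(\lambda_k-\lambda)=\Delta_{v_k}(\lambda),$ where $v_k\in X_{m,d}$ and $v_k(0)=v_k'(2)=0.$ For all complex $\eps_k,$
$$
\Big\|\sum_{k=1}^n\eps_kv_k\Big\|_{m+1}\le C\|u\|_{m+1}|\eps|_{m-d-1}.
$$}

{\it Proof.} Define $v_k$ by $v_k''+\lambda_kv_k=u,$ $v_k(2)=v_k'(2)=0.$ Integration by parts gives $\Delta_u(\lambda)=-v_k(0)+(\lambda_k-\lambda)\Delta_{v_k}(\lambda).$ Setting $\lambda=\lambda_k,$ we get $v_k(0)=0,$ and the first assertion follows.

Put $v=\sum\eps_kv_k$ and $\rho_k^2=\lambda_k.$ The odd extension of $v$ is supported in $[-2,2],$ and its Fourier transform is a constant multiple of $\rho\Delta_v(\rho^2).$ By Plancherel's theorem and Friedrichs' inequality,
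$$
\|v\|_j\le C\|\rho^{j+1}\Delta_v(\rho^2)\|_{L_2(\R)}.
$$
The points $\pm\rho_k$ form a list of zeros of $\Phi,$ and
\begin{equation}\label{pf}
\rho^{d+3}\Delta_v(\rho^2)=\Phi(\rho)\sum_k\frac{\eps_k\rho}{\lambda_k-\rho^2}
=-\frac{\Phi(\rho)}2\sum_k\eps_k\Big(\frac1{\rho-\rho_k}+\frac1{\rho+\rho_k}\Big).
\end{equation}
Thus Lemma~1 and (\ref{Phi}) give the first of the estimates
\begin{equation}\label{two}
\|v\|_{d+2}\le C\|u\|_{d+1}|\eps|_0,\qquad\|v\|_{d+1}\le C\|u\|_{d+1}|\eps|_{-1}.
\end{equation}
In the second estimate, the sum of the terms with $|\lambda_k|\le1$ is covered by the first. For the remaining terms we apply Lemma~1 with the identity
$$
\frac1{\lambda_k-\rho^2}=\frac1{2\rho_k}\Big(\frac1{\rho+\rho_k}-\frac1{\rho-\rho_k}\Big).
$$

We now prove by induction that $\|v\|_j\le C\|u\|_j|\eps|_{j-d-2}$ for $d+1\le j\le m+1$ and all $\eps.$ By (\ref{two}), we may assume $j\ge d+3.$ We have
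$$
v''=\mu u-v^*,\qquad\mu=\sum_k\eps_k,\quad v^*=\sum_k\lambda_k\eps_kv_k.
$$
Consequently,
$$
\|v\|_j\le C\big(\|v\|_1+\|v^*\|_{j-2}+|\mu|\|u\|_{j-2}\big).
$$
The first two terms have the required bound by the induction hypothesis. For the third, use (\ref{two}) with $d=0,$ which is allowed since $X_{m,d}\subset X_{m,0}.$ It gives
$$
|\mu|\|u\|_0\le\|v\|_2+\|v^*\|_0\le C\|u\|_1|\eps|_1.
$$
By (\ref{int}), $\|u\|_1\|u\|_{j-2}\le C\|u\|_0\|u\|_{j-1}.$ Hence $|\mu|\|u\|_{j-2}\le C\|u\|_{j-1}|\eps|_1.$ Since $j-d-2\ge1,$ the induction is complete. $\hfill\Box$

\medskip
The constant in Lemma~2 does not depend on the zeros. We can therefore apply the lemma at every moment while the zeros move.

\medskip
{\bf Lemma 3. }{\it Let $u\in X_{m,d}$ be nonzero, let $\{\lambda_k\}$ be all zeros of $\Delta=\Delta_u,$ and let $\Lambda:=\Lambda_{m-d-1}\le r.$ Then the function $\tilde\Theta$ in (\ref{Th}) equals $\Delta_{\tilde u}$ for some $\tilde u\in X_{m,d},$ and
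$$
\|\tilde u-u\|_{m+1}\le C\|u\|_{m+1}\Lambda.
$$
Moreover, $\tilde u(0)=u(0),$ and $\tilde u'(2)=u'(2)$ if $m\ge1.$}

\medskip
{\it Proof.} Put $\eps_k=\tilde\lambda_k-\lambda_k$ and $\lambda_k(\tau)=\lambda_k+\tau\eps_k,$ $0\le\tau\le1.$ Since $|\eps_k|\le r(1+|\lambda_k|)^{1/2},$ we have
\begin{equation}\label{wt}
\frac1{2+r^2}\le\frac{1+|\lambda_k(\tau)|}{1+|\lambda_k|}\le1+r.
\end{equation}
First let $\eps_k=0$ for $k>n.$ Applying the first assertion of Lemma~2 to one factor at a time, we get
\begin{equation}\label{flow}
\Delta_u(\lambda)\prod_{k\le n}\Big(1+\frac{\tau\eps_k}{\lambda_k-\lambda}\Big)=\Delta_{u_\tau}(\lambda),\qquad u_\tau\in X_{m,d}\setminus\{0\}.
\end{equation}
Here $u_\tau(0)=u(0),$ and $u_\tau'(2)=u'(2)$ if $m\ge1.$ The map $u\mapsto\Delta_u$ is linear and injective, so $u_\tau$ is a polynomial in $\tau$ with coefficients in $X_{m,d}.$ Further,
$$
\partial_\tau\Delta_{u_\tau}(\lambda)=\sum_{k\le n}\eps_k\frac{\Delta_{u_\tau}(\lambda)}{\lambda_k(\tau)-\lambda}.
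$$
Lemma~2 and (\ref{wt}) give $\|\partial_\tau u_\tau\|_{m+1}\le C\Lambda\|u_\tau\|_{m+1}.$ By Gronwall's inequality,
\begin{equation}\label{Gr}
\|u_1-u\|_{m+1}\le(e^{C\Lambda}-1)\|u\|_{m+1}.
\end{equation}

In general, let $u^{[n]}$ be obtained by moving only the zeros with $k\le n.$ By (\ref{Gr}), these functions are bounded in $X_{m,d}.$ Applying (\ref{Gr}) to $u^{[n]}$ and the displacements with $n<k\le n'$ shows that they form a Cauchy sequence. Its limit $\tilde u$ has all the stated properties, because $\Delta_{u^{[n]}}\to\tilde\Theta$ pointwise. $\hfill\Box$

\head{3. Constructive solution of Inverse Problem 1}

As in \cite{AP}, we pass from $\Delta$ to the Jost solution and use the Marchenko equation. Extend $q$ by zero to $x>1.$ The solution $e(x,\rho)$ that equals $e^{i\rho x}$ for $x\ge1$ has the form
$$
e(x,\rho)=e^{i\rho x}+\int_x^\infty A(x,t)e^{i\rho t}\,dt,
$$
where $A(x,t)=0$ for $x+t\ge2.$ The function $H(\alpha,\beta)=A(\alpha-\beta,\alpha+\beta)$ is the unique continuous solution of
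\begin{equation}\label{H}
H(\alpha,\beta)=\frac12\int_\alpha^1q(s)\,ds+\int_\alpha^1ds\int_0^\beta q(s-\tau)H(s,\tau)\,d\tau,\quad0\le\beta\le\alpha\le1
\end{equation}
(see \cite[Section~3.1]{M}). The successive approximations for (\ref{H}) converge for complex $q$ as well. They show that $|H|\le\|q\|_0\exp\|q\|_0$ and that $H,$ with the uniform norm, is an entire function of $q\in L_2(0,1).$

Put $u_q(t)=A(0,t).$ The Wronskian of $e$ and $S$ is constant, so $e(0,\rho)=e^{i\rho}(S'(1,\lambda)-i\rho S(1,\lambda)).$ Multiplying by $e^{i\rho(a-1)}$ and taking the odd part in $\rho,$ we obtain for every real $a$
\begin{equation}\label{rep}
\rho\Delta(\lambda)=\sin\rho(1-a)-\int_0^2u_q(t)\sin\rho(t+a-1)\,dt.
\end{equation}
For $a=1,$ this says that $\Delta=\Delta_{u_q}.$

\medskip
{\bf Lemma 4. }{\it Let $q\in L_2(0,1).$ Then $q\in W_2^m[0,1]$ if and only if $u_q\in X_m.$ If $\|q\|_m\le r,$ then $\|u_q\|_{m+1}\le C.$ If $\|q\|_0+\|u_q\|_{m+1}\le r,$ then $\|q\|_m\le C.$ Finally, $u_q(0)=\omega/2,$ and $u_q'(2)=-q(1)/4$ for $q\in W_2^1[0,1].$}

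\medskip
{\it Proof.} Let $Y(\alpha,\beta)$ be the double integral in (\ref{H}). Then
$$
Y_\alpha=-\int_{\alpha-\beta}^\alpha q(y)H(\alpha,\alpha-y)\,dy,\qquad
Y_\beta=\int_{\alpha-\beta}^{1-\beta}q(y)H(y+\beta,\beta)\,dy.
$$
In this proof, let $C^{-1}$ stand for $L_2.$ If $j\ge0,$ $q\in C^{j-1}$ and $H\in C^j,$ these formulas give $Y\in C^{j+1}.$ If also $q\in C^j,$ then (\ref{H}) gives $H\in C^{j+1}.$ By induction, $q\in C^{j-1}$ implies
\begin{equation}\label{reg}
q(x)+4u_q'(2x)=2\frac d{dx}Y(x,x)\in C^j[0,1],
\end{equation}
with a bound that depends only on $j$ and a bound for $q$ in $C^{j-1}.$

Since $W_2^m\subset C^{m-1},$ the case $j=m$ gives the assertions on $u_q.$ Conversely, let $u_q\in X_m.$ Using (\ref{reg}) successively for $j=0,\dots,m-1,$ we get $q\in C^{m-1}.$ Then $j=m$ gives $q\in W_2^m$ with the stated bound. The boundary values follow from $Y(0,0)=0$ and $Y_\alpha(1,1)=Y_\beta(1,1)=0,$ where we use $H(1,\cdot)=0.$ $\hfill\Box$

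\medskip
Thus $q\in Q_{m,d}$ if and only if $u_q\in X_{m,d}.$ In view of (\ref{bc}), this proves the descriptions of $Q_{m,0},$ $Q_{m,1}$ and $Q_{m,2}$ given in the Introduction.

For $u\in X_0$ and $0\le x\le1,$ define a compact operator on $C[0,2]$ by
\begin{equation}\label{T}
(T_x[u]f)(t)=\int_t^2u(s-t)f(s)\,ds-\int_0^2u(2x+t+s)f(s)\,ds.
\end{equation}
Invertibility criteria like the next one are customary in non-self-adjoint inverse problems (see, e.g., \cite[Theorem~2.1]{Bon}), and the proof follows Marchenko's scheme. The useful feature of (\ref{T}) is that it is linear in $u.$

\medskip
{\bf Lemma 5. }{\it A function $u\in X_0$ equals $u_q$ for some $q\in L_2(0,1)$ if and only if $I+T_x[u]$ is invertible for all $x\in[0,1].$ In this case $q$ is unique and is given by
\begin{equation}\label{rec}
q(x)=-2\frac d{dx}B(x,0),\qquad(I+T_x[u])B(x,\cdot)=u(2x+\cdot).
\end{equation}
Put $K=\max_x\|(I+T_x[u])^{-1}\|.$ If $\|q\|_0\le r,$ then $K\le C.$ If $K+\|u\|_1\le r,$ then $\|q\|_0\le C.$}

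\medskip
{\it Proof.} Let $V$ be the Volterra operator given by the first term in (\ref{T}). Put $F=-(I+V)^{-1}u$ and extend $F$ by zero to $t>2,$ so that
\begin{equation}\label{F}
u(t)+F(t)+\int_0^2u(s)F(t+s)\,ds=0,\quad t\ge0.
\end{equation}
Then $F\in X_0,$ and $\|F\|_1$ and $\|(I+V)^{\pm1}\|$ are bounded in terms of $\|u\|_1.$ Let ${\cal F}_x$ be the operator on $C[0,2]$ with the kernel $F(2x+t+s).$ By (\ref{F}),
\begin{equation}\label{fac}
(I+V)(I+{\cal F}_x)=I+T_x[u],\qquad(I+V)F(2x+\cdot)=-u(2x+\cdot).
\end{equation}
Hence, with $A(x,t)=B(x,t-x),$ the equation in (\ref{rec}) is equivalent to
\begin{equation}\label{Mar}
A(x,t)+F(x+t)+\int_x^\infty A(x,s)F(s+t)\,ds=0,\quad t\ge x.
\end{equation}
Every solution of (\ref{Mar}) vanishes for $x+t\ge2.$

{\it Necessity.} Let $u=u_q.$ For real $q,$ the kernel $A$ of the Jost solution satisfies the Marchenko equation (\ref{Mar}) for $0\le x<t$ with some function $F$ continuous on $(0,\infty)$ \cite[Section~3.2]{M}. Taking $x=1$ shows that this function vanishes on $(2,\infty).$ Taking $x=0$ identifies it with the solution of (\ref{F}). For $q=q_1+\zeta q_2$ with real $q_1,q_2,$ define $F$ by (\ref{F}). The left-hand side of (\ref{Mar}) is entire in $\zeta$ and vanishes for real $\zeta.$ So (\ref{Mar}) holds for all complex $q.$

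Fix $x.$ On $C[x,x+2],$ let ${\cal A}$ be the Volterra operator with the kernel $A(y,t),$ $t>y,$ and let ${\cal A}^T$ be its transpose. Let ${\cal F}$ have the kernel $F(y+t)$; it is a translate of ${\cal F}_x.$ By (\ref{Mar}), the kernel of $(I+{\cal A})(I+{\cal F})-I$ vanishes for $t>y.$ The same is then true for $(I+{\cal A})(I+{\cal F})(I+{\cal A}^T)-I.$ The latter kernel is symmetric, so it is zero. Thus
$$
(I+{\cal F})^{-1}=(I+{\cal A}^T)(I+{\cal A}).
$$
With (\ref{fac}), this proves invertibility and the bound for $K.$ Formula (\ref{rec}), and hence uniqueness, follows from $A(x,x)=\frac12\int_x^1q(s)\,ds.$

{\it Sufficiency.} Define $B$ and $q$ by (\ref{rec}), and put $A(x,t)=B(x,t-x).$ By (\ref{Mar}),
$$
G(x,\cdot):=B(x,\cdot)+F(2x+\cdot)=(I+{\cal F}_x)^{-1}\int_{2x}^2F(\cdot+s)F(s)\,ds.
$$
Since $F\in W_2^1(0,\infty),$ the map $x\mapsto{\cal F}_x$ is continuously differentiable in the operator norm. So $x\mapsto G(x,\cdot)$ is a $C^1$-function with values in $C[0,2].$ It depends continuously on $F\in X_0,$ and its $C^1$-norm is bounded in terms of $K$ and $\|u\|_1.$ Therefore $q(x)=4F'(2x)-2G_x(x,0)$ belongs to $L_2(0,1),$ depends continuously on $F,$ and has the stated bound.

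Suppose for a moment that $F\in C^2[0,\infty).$ Applying $\partial_x^2-\partial_t^2$ to (\ref{Mar}) and integrating by parts, we get
$$
A_{xx}-A_{tt}+q(x)F(x+t)+\int_x^\infty(A_{xx}-A_{ss})(x,s)F(s+t)\,ds=0.
$$
Subtracting (\ref{Mar}) multiplied by $q(x)$ shows that $A_{xx}-A_{tt}-qA$ solves the homogeneous equation, and so it vanishes. Integration in the variables $\alpha,\beta$ gives (\ref{H}). A general $F\in X_0$ is a limit in $X_0$ of smooth functions vanishing near $t=2,$ and invertibility persists under small perturbations. Passing to the limit gives (\ref{H}) again. Thus $A$ is the kernel of the Jost solution for $q.$ Finally, both $A(0,\cdot)$ and $u$ solve (\ref{Mar}) at $x=0,$ the latter by (\ref{F}). Hence $u=u_q.$ $\hfill\Box$

\medskip
In particular, $\Delta\equiv0$ only for $q=0.$ Lemmas~3 and~5 justify the following procedure, which requires no smallness of the perturbation.

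\medskip
{\bf Algorithm 1. }{\it Let $\{\tilde\lambda_k\}$ be as in Theorem~2, and let $c\ne0.$

(i) Construct $\tilde\Theta$ by (\ref{Th}) and put
$$
\tilde u(t)=-\sum_{n=1}^\infty\frac{\pi n}2\,\tilde\Theta\Big(\frac{\pi^2n^2}4\Big)\sin\frac{\pi nt}2,\quad0\le t\le2.
$$

(ii) For each $x\in[0,1],$ solve $(I+cT_x[\tilde u])B(x,\cdot)=c\tilde u(2x+\cdot).$ If unique solvability fails for some $x,$ then Inverse Problem~1 has no solution.

(iii) Otherwise the solution is $\tilde q(x)=-2\frac d{dx}B(x,0).$}

\medskip
{\bf Example 1.} Let $\tilde\lambda_k=\pi^2k^2/4,$ $k\ge2.$ By \cite[Example~1]{BCK}, no problem in ${\mathfrak R}$ with a real potential has this spectrum and $\tilde\eta\ge3\pi^2/8.$ These data are real, so the complex conjugate of a solution is again a solution. By uniqueness, there is no complex solution either. Thus the exceptional set in Corollary~1 contains the ray $[3\pi^2/8,\infty).$

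\head{4. Proof of Theorem 2}

We need two consequences of Lemma~5. The first is a Sobolev counterpart of Bondarenko's uniform stability theorem for the Cauchy data \cite{Bon}. The use of analyticity in such estimates goes back to \cite{SS,Hr}.

\medskip
{\bf Lemma 6. }{\it The map $q\mapsto u_q$ from $W_2^m[0,1]$ to $X_m$ is Lipschitz on bounded sets. For each $r>0$ there is $\delta_0=\delta_0(m,r)>0$ with the following property. If $\|q\|_m\le r,$ $w\in X_m$ and $\|w-u_q\|_{m+1}\le\delta_0,$ then $w=u_{\tilde q}$ for some $\tilde q,$ and $\|q-\tilde q\|_m\le C\|w-u_q\|_{m+1}.$}

\medskip
{\it Proof.} We have $\|T_x[w]-T_x[u_q]\|\le4\max|w-u_q|.$ By Lemma~5 and the Neumann series, the operators $(I+T_x[w])^{-1}$ exist and are bounded by $C$ if $\delta_0$ is small. Hence $w=u_{\tilde q}$ with $\|\tilde q\|_0\le C,$ and Lemma~4 gives $\|\tilde q\|_m\le C.$

Let $f\in X_m,$ $\|f\|_{m+1}=1,$ and let $q_\zeta$ correspond to $u_q+\zeta f,$ $|\zeta|\le\delta_0.$ The solution $B$ in (\ref{rec}) is analytic in $\zeta$ in the uniform norm. Integration by parts shows that, for $\varphi\in C_0^\infty(0,1)$ and $j\le m,$ the function
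$$
\zeta\mapsto\int_0^1(q_\zeta-q)^{(j)}\varphi\,dx
$$
is analytic. It vanishes at zero and is bounded by $C\|\varphi\|_0.$ The Schwarz lemma gives $\|q_\zeta-q\|_m\le C|\zeta|,$ as required. The first assertion follows by the same argument from the analyticity of $\zeta\mapsto u_{q+\zeta g},$ $\|g\|_m=1,$ and the bound in Lemma~4. $\hfill\Box$

\medskip
{\bf Lemma 7. }{\it For $u\in X_0,$ let $E(u)$ be the set of $c\in{\mathbb C}$ such that $I+cT_x[u]$ is not invertible for some $x\in[0,1].$ Then $E(u)$ is closed, does not contain $0,$ and is covered by countably many rectifiable arcs.}

\medskip
{\it Proof.} The operator $T_x=T_x[u]$ maps $L_2(0,2)$ into $C[0,2],$ so $I+cT_x$ has the same null space in both spaces. On $L_2(0,2),$ it is a Hilbert--Schmidt operator, and $x\mapsto T_x$ is Lipschitz in the Hilbert--Schmidt norm because $u\in W_2^1(0,\infty).$ The regularized determinant $\det_2(I+T)$ vanishes exactly when $I+T$ is not invertible. It is analytic in $T$ and Lipschitz on bounded sets for this norm \cite[Chapter~9]{Sim}. Thus
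$$
D(x,c)={\det}_2(I+cT_x)
$$
is entire in $c$ and Lipschitz in $x,$ locally uniformly in $c.$ By Cauchy's formula, so are its derivatives in $c.$ The set $E(u)$ is the projection of the zero set of $D$ along the compact interval $[0,1],$ and hence it is closed.

Since $D(x,0)=1,$ we have $0\notin E(u),$ and each zero of $D$ belongs to one of the sets
$$
Z_n=\{(x,c):\ \partial_c^nD=0,\ \partial_c^{n+1}D\ne0\},\quad n\ge0.
$$
By Rouch\'e's theorem, near each of its points $Z_n$ is the graph of a function $c(x).$ In a small neighbourhood of that point, $|\partial_c^nD(x,c)-\partial_c^nD(x,c')|\ge\kappa|c-c'|$ with some $\kappa>0.$ Since $\partial_c^nD$ is Lipschitz in $x,$ so is $c(x).$ Countably many such graphs cover all the sets $Z_n,$ and their projections are rectifiable arcs. $\hfill\Box$

\medskip
We now prove Theorem~2. Apply Lemma~3 to $u=u_q\in X_{m,d}\setminus\{0\}.$ It gives $\tilde\Theta=\Delta_{\tilde u}$ with $\tilde u\in X_{m,d}.$ By (\ref{rep}), Inverse Problem~1 is the equation $u_{\tilde q}=c\tilde u.$ By Lemma~5, it is solvable exactly when $c\notin E:=E(\tilde u),$ and the solution is unique. Lemma~7 describes $E.$ Lemma~4 gives $\tilde q\in Q_{m,d}.$ Together with the last assertion of Lemma~3, it also gives the mean value of $\tilde q$ and the value $\tilde q(1).$ This proves (i).

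Let $\|q\|_m\le r$ and $|c-1|+\Lambda\le1.$ Since $u_q=0$ for $q=0,$ Lemma~6 gives $\|u\|_{m+1}\le C\|q\|_m.$ By Lemma~3,
$$
\|c\tilde u-u\|_{m+1}\le|c|\|\tilde u-u\|_{m+1}+|c-1|\|u\|_{m+1}\le C\|q\|_m\big(|c-1|+\Lambda\big).
$$
If $\delta=\delta(m,r)$ is small enough, the right-hand side is at most $\delta_0,$ and Lemma~6 yields (ii). Part (iii) follows from (ii) when $|c-1|+\Lambda\le\delta,$ and from $\|q-\tilde q\|_m\le2r$ otherwise. $\hfill\Box$

\medskip
To obtain Corollary~1, take $m=d=1$ and $q(x)=x-1/2.$ Its spectrum has the form (\ref{as}), so $\Lambda_{-1}<\infty$ for every sequence of that form. It remains to apply part (i) with $c=\tilde\eta/\eta.$

\head{5. Proof of Theorem 3}

In this section $C$ and $\kappa$ denote positive constants that may depend on $q$ and $m,$ but not on the large parameter $N.$ Define $\Phi$ by (\ref{Du}) with $u=u_q.$ By assumption, $\Phi_0\not\equiv0$ in (\ref{Phi}). Hence we can fix $y>0$ such that $|\Phi(x\pm iy)|\ge\kappa$ for all large $x.$

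The function $\Phi$ is bounded on $\R$ and nonconstant, so its type $\sigma$ is positive. It is also even or odd. By the Cartwright--Levinson theorem \cite[Lecture~17]{Lev}, for each $\theta\in(0,\pi/2)$ it has $\sigma t/\pi+o(t)$ zeros in the sector $|\rho|\le t,$ $|\arg\rho|\le\theta.$ Therefore the rectangle
$$
6N\le\re\rho\le7N,\quad|\im\rho|\le N
$$
contains $\sigma N/\pi+o(N)$ zeros $\rho_k,$ where $\rho_k^2=\lambda_k.$ At least half of them lie in one of the closed half-planes, say $\im\rho\ge0$; the other case is symmetric. Let $J$ be the set of their indices. Put $\eps_k=1$ for $k\in J$ and $\eps_k=0$ otherwise, and let $v=\sum\eps_kv_k$ as in Lemma~2. Then $|J|\asymp N$ and $|\eps|_p\asymp N^{p+1/2}.$

Consider the segment $\Gamma=\{x-iy:5N\le x\le8N\}.$ For $k\in J$ and large $N,$
$$
\int_\Gamma\im\frac1{\rho-\rho_k}\,dx\ge2\arctan\frac N{N+y}\ge1,\qquad\int_\Gamma\frac{dx}{|\rho+\rho_k|}\le\frac3{11}.
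$$
By (\ref{pf}), it follows that $\int_\Gamma|\rho^{d+3}\Delta_v(\rho^2)|\,dx\ge\kappa N.$ Hence the norm of this function in $L_2(\Gamma)$ is at least $\kappa N^{1/2}.$

The proof of Lemma~2 shows that the odd extension of $v$ lies in $W_2^{d+2}(\R).$ For $j\le d+2,$ the Fourier transform of its $j$-th derivative is a constant multiple of $\rho^{j+1}\Delta_v(\rho^2).$ This derivative is supported in $[-2,2],$ so Plancherel's theorem on the line $\im\rho=-y$ gives $\|\rho^{j+1}\Delta_v(\rho^2)\|_{L_2(\Gamma)}\le C\|v\|_j.$ Using also (\ref{two}), we obtain
$$
\|v\|_{d+2}\ge\kappa N^{1/2},\qquad\kappa N^{-1/2}\le\|v\|_{d+1}\le CN^{-1/2}.
$$
These bounds imply
$$
\|v\|_{m+1}\ge\kappa N^{m-d-1/2}\ge\kappa|\eps|_{m-d-1}.
$$
For $m=d$ this is immediate, and for $m>d$ it follows from (\ref{int}) with $(i,j,l)=(d+1,d+2,m+1).$

Now take $\tilde\lambda_k=\lambda_k+\tau\eps_k$ and $c=1.$ By (\ref{flow}), $\tilde u=u+\tau v+O(\tau^2)$ in $X_m$ for fixed $N.$ For small $\tau=\tau(N)>0,$ Theorem~2 provides a solution with $\|q-\tilde q\|_m\le1/N.$ The first assertion of Lemma~6 then gives
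$$
\|q-\tilde q\|_m\ge\kappa\|\tilde u-u\|_{m+1}\ge\kappa\tau|\eps|_{m-d-1}=\kappa\Lambda_{m-d-1}.
$$
Since $\min J\to\infty$ as $N\to\infty,$ the theorem follows. $\hfill\Box$

\head{Appendix}

For $a\ne1$ no normalizing constant is needed, and the same method gives uniform estimates in the unweighted distance $\Lambda_0.$ Here the constants may also depend on $a.$

\medskip
{\bf Theorem A1. }{\it Let $a\ne1$ be real and $r>0.$ There are $\delta,C>0,$ depending only on $a$ and $r,$ such that the following holds for the spectrum $\{\lambda_k\}$ of any problem $R(a,q)$ with $\|q\|_0\le r.$

(i) If $-1\le a<1,$ then every sequence $\{\tilde\lambda_k\}$ with $\Lambda_0\le\delta$ is the spectrum of some problem $R(a,\tilde q)$ with $\|q-\tilde q\|_0\le C\Lambda_0.$

(ii) If $a\le-1$ or $a>1,$ and $\{\tilde\lambda_k\}$ is the spectrum of $R(a,\tilde q)$ with $\|\tilde q\|_0\le r,$ then $\|q-\tilde q\|_0\le C\Lambda_0.$}

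\medskip
{\it Proof.} Part (ii) is trivial for $\Lambda_0>\delta,$ so assume $\Lambda_0\le\delta\le1.$ By (\ref{rep}), the function $\Phi(\rho)=\rho\Delta(\rho^2)$ is nonzero, has type at most $\sigma=1+|a|,$ and is bounded by $C$ on $\R.$

First move finitely many zeros. Let $\Phi_\tau$ be $\Phi$ multiplied by the product in (\ref{flow}), and put $G_\tau=\rho(\Phi_\tau-\Phi).$ This is an even function of type at most $\sigma,$ which lies in $L_2(\R)$ and vanishes at zero. Therefore
$$
\sup_\R|\Phi_\tau-\Phi|\le\sup_\R|G_\tau'|\le C\|G_\tau\|_{L_2(\R)}.
$$
Lemma~1 and the partial fractions in (\ref{pf}) give
$$
\|\partial_\tau G_\tau\|_{L_2(\R)}\le C\Lambda_0\Big(\sup_\R|\Phi|+\|G_\tau\|_{L_2(\R)}\Big).
$$
Apply Gronwall's inequality and pass to infinitely many zeros as in Lemma~3. We find that $G=\rho^2(\tilde\Theta-\Delta)$ is an even function of type at most $\sigma,$ with $G(0)=0$ and $\|G\|_{L_2(\R)}\le C\Lambda_0.$ The Paley--Wiener theorem and integration by parts yield
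\begin{equation}\label{w}
\rho\big(\tilde\Theta(\lambda)-\Delta(\lambda)\big)=\int_0^\sigma w(t)\sin\rho t\,dt,\qquad w(0)=w(\sigma)=0,\quad\|w\|_1\le C\Lambda_0.
\end{equation}
Extend $w$ by zero to $\R.$

For (i), put $\tilde u(t)=u_q(t)-w(t+a-1)$ if $0\le a<1,$ and $\tilde u(t)=u_q(t)+w(1-a-t)$ if $-1\le a<0.$ Then $\tilde u\in X_0$ and $\|\tilde u-u_q\|_1\le C\Lambda_0.$ For small $\delta,$ Lemma~6 gives $\tilde q$ with $u_{\tilde q}=\tilde u$ and the required estimate. By (\ref{rep}) and (\ref{w}), its characteristic function is $\tilde\Theta.$

For (ii), the characteristic function of $R(a,\tilde q)$ is a multiple of $\tilde\Theta.$ Letting $\rho\to+\infty$ in (\ref{rep}) and (\ref{w}) shows that the factor is one. Since $t+a-1$ does not change sign on $[0,2],$ uniqueness of the sine transform gives $u_{\tilde q}(t)-u_q(t)=-\operatorname{sgn}(a)\,w(|t+a-1|).$ Lemma~6 and the uniqueness in Lemma~5 complete the proof. $\hfill\Box$

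\end{document}
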